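\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathcal Z}
\newcommand{\W}{\mathcal W}
\newcommand{\Id}{\mathcal P}
\newcommand{\Bor}{\mathscr B}
\newcommand{\Borc}{\mathscr B_{\mathrm c}}
\newcommand{\BA}{\mathfrak B}
\newcommand{\Lone}{\mathcal L^1(\mu)}
\newcommand{\C}{\mathrm C}
\newcommand{\Cc}{\mathrm C_{\mathrm c}}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\supp}{\operatorname{supp}}
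\newcommand{\Lr}{\mathcal L_{\mathrm r}}
\newcommand{\Loc}{\mathcal L_{\mathrm{oc}}}
\newcommand{\Sm}{S^{\mathrm m}}

\begin{document}

\title[Spectral theorems without continuity of the multiplication]{Spectral theorems for positive algebra homomorphisms without continuity of the multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B99; Secondary 06F25, 28B15, 46B42}
\keywords{Positive algebra homomorphism, partially ordered algebra, spectral measure, positive idempotent, ups and downs, Banach lattice, JBW-algebra}

\begin{abstract}
Let $X$ be a locally compact Hausdorff space, let $\A$ be a $\sigma$-monotone complete partially ordered algebra, and let $\pi\colon\Cc(X)\to\A$ be a positive algebra homomorphism. De Jeu and Jiang proved that $\pi$ is represented by a spectral measure when $\A$ is monotone complete and normal, its multiplication is monotone continuous, and $\pi$ is bounded. We replace these four hypotheses with one condition on sums of orthogonal positive idempotents. This condition is necessary and sufficient for every $\pi$ to be represented by a quasi-regular spectral measure.

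Without the condition, a spectral theorem still holds up to nilpotents. In every monotone complete algebra, $\pi$ is represented by an idempotent-valued set function on the relatively compact Borel sets that is $\sigma$-additive up to positive elements with cube zero. The exponent 3 is optimal.

For bounded $\pi$, we establish the multiplicativity of the functional calculus and a commutant theorem without continuity of the multiplication, and an up-down-up theorem without the countable sup property. As applications, we answer a question of de Jeu and Ruoff on KB-spaces and settle the surjectivity of the Borel functional calculus in JBW-algebras.
\end{abstract}

\maketitle

\section{Introduction and overview}

\noindent This paper determines the partially ordered algebras in which the spectral theorem for positive algebra homomorphisms is valid, and describes what is left of it in the others. We begin with what is known.

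Let $X$ be a locally compact Hausdorff space, and let $\pi\colon\Cc(X)\to\A$ be a positive algebra homomorphism into a partially ordered algebra. One looks for a spectral measure $\mu$ on the Borel sets of $X$ such that
\begin{equation}\label{eq:rep}
\pi(f)=\int_X^{\mathrm o} f\,\mathrm d\mu
\end{equation}
for $f\in\Cc(X)$. The integral is Wright's order integral, for which $\A$ has to be $\sigma$-monotone complete. Wright \cite{W69} treated the case where $X$ is compact and $\A$ is a Stone algebra, and de Jeu and Ruoff \cite{JR} that of the regular operators on a KB-space. The most general result that we know of is the main theorem of de Jeu and Jiang \cite[Theorem~6.4]{JJ}. It supplies a regular spectral measure under four hypotheses: $\A$ is monotone complete, $\A$ is normal, the multiplication in $\A$ is monotone continuous, and $\pi$ is bounded.\footnote{Unbounded $\pi$ are covered by \cite[Theorem~6.1]{JJ} when $\A$ is a Banach lattice algebra with an order continuous norm.}

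The hypotheses other than the third serve to obtain a regular representing measure for the linear map $\pi$, and Wright's work \cite{W71,W72,W73} shows what to expect when normality is dropped. The third hypothesis is what makes the measure spectral. It is also used in \cite{JJ} for the functional calculus, for commutants, and for ups and downs. It is our main concern.

Call $\A$ \emph{orthocomplete} when every family $\{p_i\}$ of pairwise orthogonal positive idempotents with order bounded finite sums has the following two properties:
\begin{itemize}
\item the supremum $\sum_ip_i$ of the finite sums exists and is idempotent;
\item $e-\sum_ip_i$ is idempotent whenever $e$ and all $e-p_i$ are positive idempotents.
\end{itemize}
Our main result, Theorem~\ref{thm:main}, is that \emph{a $\sigma$-monotone complete algebra $\A$ is orthocomplete if and only if every $\pi$, for every $X$, is represented by a quasi-regular spectral measure}. None of the four hypotheses is assumed. We also characterise the algebras in which the measure can always be taken regular (Corollary~\ref{cor:regular}), and those in which a spectral measure exists at all (Theorem~\ref{thm:sigma}).

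One would prefer to have no condition, but this is impossible. What does hold in \emph{every} monotone complete algebra is Theorem~\ref{thm:nil}. It represents $\pi$ by an additive map $\nu$ from the relatively compact Borel sets into the positive idempotents, such that
\[
\Big(\nu\Big(\bigcup_{n=1}^\infty\Delta_n\Big)-\sum_{n=1}^\infty\nu(\Delta_n)\Big)^3=0
\]
for disjoint $\Delta_n$ with relatively compact union. With a similar form of regularity, $\nu$ is unique. Neither the exponent nor the restriction to relatively compact sets can be improved.

In \cite{JJ}, a representing measure is found first and is then shown to be spectral. We work in the opposite order. We show that $\pi$ takes its values in a canonical subalgebra $\Cc(Y)$ of $\A$, where it is composition with a proper map $Y\to X$. In that subalgebra, the classical construction of a spectral measure by discarding meagre sets, as in \cite{W69}, is available. It then remains to compare suprema in $\Cc(Y)$ with suprema in $\A$.

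\medskip

\noindent The paper has the following structure.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:idem} is about positive idempotents, and contains an automatic continuity property of orthocomplete algebras. The subalgebra $\Cc(Y)$ is constructed in Section~\ref{sec:subalgebra}. The spectral theorems, and examples showing that they are sharp, are in Section~\ref{sec:main}.

Sections~\ref{sec:calculus} and~\ref{sec:updown} extend the further conclusions of \cite[Theorem~6.4]{JJ}. As in that theorem, $\pi$ is bounded there; Example~\ref{ex:infinite} shows that the functional calculus need not be multiplicative otherwise. In Section~\ref{sec:updown}, the countable sup property and the essential boundedness of integrable functions are no longer assumed.

In Section~\ref{sec:BL}, we determine the Banach lattices on which positive representations have spectral measures. This answers a question in \cite{JR}. Section~\ref{sec:JBW} deals with the surjectivity problem for JBW-algebras from \cite[Remark~8.2]{JJ}.

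\section{Preliminaries}\label{sec:prelim}

\subsection{Partially ordered algebras}
All vector spaces are real. A \emph{partially ordered algebra} is an associative algebra with a proper positive cone that is closed under multiplication. It need be neither directed nor unital. It is \emph{monotone complete} (resp.\ \emph{$\sigma$-monotone complete}) when all increasing nets (resp.\ sequences) with an upper bound have a supremum. It is \emph{normal} when its positive order continuous functionals determine its ordering. Its multiplication is \emph{monotone continuous} when $0\le a_\lambda\uparrow a$ implies that $ba_\lambda\uparrow ba$ and $a_\lambda b\uparrow ab$ for $b\ge0$.

\emph{Throughout, $\A$ is a $\sigma$-monotone complete partially ordered algebra.} It is then Archimedean: if $u\ge0$ and $a\le u/n$ for all $n$, then $a\le0$.

\subsection{Measures and integrals}
We follow \cite{JJa,JJ}. A \emph{measure} is a map $\mu$ from a $\sigma$-algebra into $\A^+\cup\{\infty\}$ with $\mu(\emptyset)=0$ and $\mu(\bigcup_n\Delta_n)=\bigvee_N\sum_{n\le N}\mu(\Delta_n)$ for disjoint $\Delta_n$. A set without an upper bound in $\A$ has supremum $\infty$. The measure is \emph{spectral} when $\mu(\Delta_1\cap\Delta_2)=\mu(\Delta_1)\mu(\Delta_2)$ for sets of finite measure.

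The order integral $I_\mu(f)$ of a measurable $f\ge0$ is the supremum of the integrals of a sequence of elementary (that is, positive simple) functions increasing to $f$. We write $\Lone$ for the integrable functions and $\mathrm L^1(\mu)$ for their classes. The monotone convergence theorem holds, a positive function with finite integral is finite almost everywhere, and $I_\mu$ is strictly positive on $\mathrm L^1(\mu)$; see \cite[Theorem~6.9, Lemma~6.4, Theorem~6.17]{JJa}.

From now on, $X$ is a locally compact Hausdorff space and $\pi\colon\Cc(X)\to\A$ is a positive algebra homomorphism. The Borel sets of $X$ are denoted by $\Bor$, and the relatively compact ones by $\Borc$. The letters $K,L$ stand for compact sets and $U,V$ for open sets. For $f\in\Cc(X)$ with $0\le f\le1$, we write $f\prec V$ when $\supp f\subseteq V$, and $K\prec f$ when $f=1$ on $K$. We call $\pi$ \emph{bounded} when $\{\pi(f):f\prec X\}$ is bounded above.

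A measure $\mu$ on $\Bor$ \emph{represents} $\pi$ when it is finite on compact sets and \eqref{eq:rep} holds. It is \emph{inner regular} at $\Delta$ when $\mu(\Delta)=\bigvee_{K\subseteq\Delta}\mu(K)$. Suppose that $\mu$ is inner regular at all open sets. Then it is \emph{quasi-regular} when $\mu(\Delta)=\bigvee_K\mu(\Delta\cap K)$ for all $\Delta\in\Bor$, and \emph{regular} when $\mu(\Delta)=\bigwedge_{V\supseteq\Delta}\mu(V)$ for all $\Delta\in\Bor$. Quasi-regular measures go back to Wright \cite{W69,W71}, and the next lemma is standard.

\begin{lemma}\label{lem:unique}
At most one quasi-regular measure $\mu$ represents $\pi$. It satisfies
\begin{equation}\label{eq:formulas}
\mu(V)=\bigvee\{\pi(f):f\prec V\},\qquad \mu(K)=\bigwedge\{\pi(f):K\prec f\},
\end{equation}
and it is finite if and only if $\pi$ is bounded. A regular measure that represents a bounded $\pi$ is quasi-regular.
\end{lemma}

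\begin{proof}
If $K\prec f\prec V$, then $\mu(K)\le\pi(f)\le\mu(V)$. Hence the first formula follows from inner regularity at $V$, and it gives the criterion for finiteness. For the second formula, take a relatively compact $U\supseteq K$. For $L\subseteq U\setminus K$ and $K\prec f\prec U\setminus L$, we have $\pi(f)\le\mu(U)-\mu(L)$, and the infimum of the right hand side over $L$ is $\mu(K)$.

Two quasi-regular representing measures agree on open sets. By Dynkin's lemma they agree on $\Borc$, and then on $\Bor$. For the last statement, note that $\mu$ is finite and that $\mu(\Delta)-\mu(\Delta\cap K)\le\mu(X)-\mu(K)$.
\end{proof}

\subsection{Stone spaces}
Let $Y$ be a compact Hausdorff space. Then $\C(Y)$ is $\sigma$-Dedekind complete if and only if every open $F_\sigma$-set has an open closure. In that case, the clopen sets form a base. Moreover, $\C(Y)$ is then Dedekind complete if and only if the Boolean algebra of clopen sets is complete, and also if and only if every open set has an open closure; see \cite[\S43]{LZ}. A Boolean algebra is \emph{weakly $(\sigma,\infty)$-distributive} if and only if the meagre subsets of its Stone space are nowhere dense \cite[316I]{F}.

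\section{Positive idempotents and orthocomplete algebras}\label{sec:idem}

\noindent Let $\Id$ be the set of positive idempotents in $\A$. For $p,q\in\Id$, we have $p+q\in\Id$ if and only if $pq+qp=0$. By positivity, this means that $pq=qp=0$, in which case $p$ and $q$ are called \emph{orthogonal}. Consequently, an additive map from a ring of sets into $\Id$ sends intersections to products, and \emph{a measure is spectral if and only if its finite values are idempotent}.

For $p,q\in\Id$, write $p\preceq q$ when $q-p\in\Id$ or, equivalently, when $p\le q$ and $pq=qp=p$. For $e\in\Id$, set
\[
\Id_e=\{p\in\Id:p\preceq e\},\qquad \Z_e=\{a\in e\A e:-ce\le a\le ce\text{ for some }c\ge0\}.
\]
Then $\Z_e$ is a subalgebra in which $e$ is both the identity element and an order unit. The elements of $\Id_e$ are the order idempotents of Alekhno \cite{A}; see also \cite[Proposition~3.3]{JJ} and \cite{ML}. Part~(2) of the next result is essentially the Stone--Kadison theorem \cite{K}. We include its short proof.

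\begin{proposition}\label{prop:corner}
Let $e\in\Id$.
\begin{enumerate}
\item If an increasing net in $\Z_e$ is bounded above in $\Z_e$ and has a supremum $s$ in $\A$, then $ese$ is its supremum in $\Z_e$. Hence $\Z_e$ is $\sigma$-monotone complete, and it is monotone complete when $\A$ is.
\item As a partially ordered algebra, $\Z_e$ is isomorphic to $\C(Y_e)$, where $Y_e$ is the compact space of its multiplicative states.
\end{enumerate}
\end{proposition}

\begin{proof}
Part~(1) holds because $a\mapsto eae$ is positive and fixes $\Z_e$.

Since $\Z_e$ is an Archimedean order unit space, its extreme states determine its ordering. Let $y$ be such a state, and take $b\in\Z_e$ with $0\le b\le e$. The positive functional $a\mapsto y(ab)$ is dominated by $y$, so it equals $y(b)y$. Hence $y\in Y_e$. By the Stone--Weierstrass theorem, evaluation is an isomorphism of partially ordered algebras onto a dense subalgebra of $\C(Y_e)$. If $\|a_{n+1}-a_n\|\le2^{-n}$ in the order unit norm, then $a_n-2^{1-n}e$ increases, and its supremum in $\Z_e$ is the norm limit of the $a_n$. Hence the image is closed.
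\end{proof}

We identify $\Z_e$ with $\C(Y_e)$. Then $\Id_e$ is the Boolean algebra of clopen subsets of $Y_e$, and $\Z_p=p\Z_e$ for $p\in\Id_e$. The discrepancy between suprema in $\Z_e$ and in $\A$ is measured by nilpotents.

\begin{lemma}\label{lem:nil}
Let $D\subseteq\Id_e$ be non-empty and upward directed, with a supremum $s$ in $\A$. The following are equivalent:
\begin{enumerate}
\item $e$ is the supremum of $D$ in $\Z_e$;
\item $(e-s)^3=0$;
\item $e-s$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
The supremum of $D$ in $\Z_e$ is $p=ese$, and $s\le p\le e$. If $p=e$, then $0\le(e-s)^3\le e(e-s)e=0$. If $(e-s)^k=0$, then $0\le(e-p)^k\le(e-s)^k=0$, so that $p=e$ in $\C(Y_e)$.
\end{proof}

\begin{definition}
The algebra $\A$ is \emph{orthocomplete} when the following hold for every family $\{p_i\}$ of pairwise orthogonal elements of $\Id$ whose finite sums are bounded above in $\A$:
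\begin{enumerate}[label=\textup{(O\arabic*)}]
\item the finite sums have a supremum $\sum_ip_i$ in $\A$, and $\sum_ip_i\in\Id$;
\item if $e\in\Id$ and $p_i\preceq e$ for all $i$, then $e-\sum_ip_i\in\Id$.
\end{enumerate}
It is \emph{$\sigma$-orthocomplete} when they hold for countable families.
\end{definition}

A monotone complete algebra with a monotone continuous multiplication is orthocomplete, because $s=\sum_ip_i$ then satisfies $s^2=s$ and $es=se=s$. The converse fails; see Example~\ref{ex:disc}.

\begin{lemma}\label{lem:nets}
Let $\A$ be orthocomplete.
\begin{enumerate}
\item A $\preceq$-increasing net in $\Id$ that is bounded above in $\A$ has a supremum in $\A$, and this supremum is in $\Id$. If the net is in $\Id_e$, then so is its supremum.
\item For $e\in\Id$, the Boolean algebra $\Id_e$ is complete and $\Z_e$ is Dedekind complete. The extremum in $\Z_e$ of a bounded monotone net in $\Z_e$ is also its extremum in $\A$.
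\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{p_\lambda\}$ be a net as in part~(1). Take a maximal family $\{r_i\}$ of pairwise orthogonal non-zero elements of $\bigcup_\lambda\Id_{p_\lambda}$. Each finite sum of the $r_i$ is below some $p_\lambda$. Hence $s=\sum_ir_i$ exists, is in $\Id$, and is below every upper bound of the net.

Fix $\lambda$. The products $p_\lambda r_i=r_ip_\lambda$ form an orthogonal family in $\Id_{p_\lambda}$. By (O1) and (O2), its sum $t$ and $q=p_\lambda-t$ are orthogonal elements of $\Id_{p_\lambda}$. Then $0\le qr_i=qp_\lambda r_i\le qt=0$, and likewise $r_iq=0$. By maximality, $q=0$, so that $p_\lambda=t\le s$. Thus $s$ is the supremum of the net. If the net is in $\Id_e$, then so are the $r_i$, and $s\in\Id_e$ by (O2).

By part~(1), $\Id_e$ is complete and its directed suprema are suprema in $\A$. Hence $\Z_e$ is Dedekind complete. Suppose that $e\ge a_\lambda\downarrow0$ in $\Z_e$. For $\varepsilon>0$, let $q_\lambda\in\Id_e$ correspond to the closure of $\{a_\lambda>\varepsilon\}$. Then $\varepsilon q_\lambda\le a_\lambda\le\varepsilon e+q_\lambda$. So $q_\lambda\downarrow0$ in $\Id_e$, and hence in $\A$. Every lower bound of $\{a_\lambda\}$ in $\A$ is therefore below $\varepsilon e$ for all $\varepsilon>0$, and then below $0$.
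\end{proof}

Orthocompleteness forces the multiplication to be continuous off the diagonal. This is the key to the commutant theorem.

\begin{lemma}\label{lem:auto}
Let $\A$ be orthocomplete, let $p\in\Id$, let $p_\lambda\uparrow p$ in $\Id_p$, and let $b\in\A^+$. If $pb=b$ and $bp=0$, then $p_\lambda b\uparrow b$. If $bp=b$ and $pb=0$, then $bp_\lambda\uparrow b$.
\end{lemma}

\begin{proof}
We prove the first statement; the second is symmetric. For $r\in\Id_p$, we have $br=bpr=0$, so that $r+rb\in\Id$. Hence $\{p_\lambda+p_\lambda b\}$ is a $\preceq$-increasing net in $\Id_{p+b}$. By Lemma~\ref{lem:nets}, it has a supremum $s$, and $d=p+b-s\in\Id$. Since $s\ge p$, we have $0\le d\le b$. Thus $d=d^2\le b^2=bpb=0$. So $(p-p_\lambda)+(b-p_\lambda b)\downarrow0$, and therefore $b-p_\lambda b\downarrow0$.
\end{proof}

\section{The subalgebra associated with a homomorphism}\label{sec:subalgebra}

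\noindent We say that $g\prec X$ \emph{carries} $a\in\A$ when
\[
\pi(g)a=a\pi(g)=a\quad\text{and}\quad -c\,\pi(g)\le a\le c\,\pi(g)\ \text{ for some }c\ge0.
\]
Let $\Z_\pi$ be the set of elements that are carried by some $g$. If $g$ carries $a$ and $\supp g\prec h$, then $h$ carries $a$. Hence finitely many elements of $\Z_\pi$ have a common carrier, and $\Z_\pi$ is a subalgebra of $\A$. It contains $\pi(\Cc(X))$.

\begin{theorem}\label{thm:structure}
There are a locally compact Hausdorff space $Y$, a proper continuous map $\tau\colon Y\to X$, and an isomorphism of partially ordered algebras $\Z_\pi\cong\Cc(Y)$ under which $\pi(f)=f\circ\tau$. For an idempotent $e\in\Z_\pi$, we have $\Z_e=e\Z_\pi$, and $Y_e$ is the support of $e$. Every compact subset of $Y$ is contained in such a $Y_e$.
\end{theorem}

\begin{proof}
Fix $h\prec X$. We first find $e\in\Id\cap\Z_\pi$ such that $\Z_e$ contains everything that $h$ carries. Set
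\[
t=\bigwedge_{n\ge1}\pi(h^n),\qquad e=\pi(h)\,t\,\pi(h).
\]
Then $0\le e\le\pi(h^n)$ for all $n$. Since
\[
0\le\pi(h-h^2)t\le\pi(h^{n+1}-h^{n+2})\le\pi(h)/n,
\]
we have $\pi(h^2)t=\pi(h)t$. Similarly, $t\pi(h^2)=t\pi(h)$. Hence $h$ carries $e$.

Let $h$ carry $a$, with constant $c$. Then $\pm a=\pm\pi(h^n)a\le c\,\pi(h^{n+1})$ for all $n$, so that $\pm a\le ct$. Multiplying by $\pi(h)$ on both sides gives $\pm a\le ce$. If also $a\ge0$, then
\[
0\le a-ea=(\pi(h^n)-e)a\le c\,(\pi(h^n)-e)\pi(h)=c\,(\pi(h^{n+1})-e).
\]
Hence $0\le a-ea\le c(t-e)$. Multiplying by $\pi(h)$ on both sides leaves $a-ea$ unchanged and annihilates $t-e$. So $ea=a$, and similarly $ae=a$. The choice $a=e$ shows that $e\in\Id$. For a general $a$ carried by $h$, we apply the above to $a+ce$, and conclude that $a\in\Z_e$.

Conversely, a carrier of $e\in\Id\cap\Z_\pi$ carries all of $\Z_e$. Thus $\Z_\pi$ is the upward directed union of the algebras $\Z_e\cong\C(Y_e)$ for $e\in\Id\cap\Z_\pi$. In particular, it is commutative, its idempotents are positive, and $\Z_e=e\Z_\pi$.

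Let $Y$ consist of the non-zero positive multiplicative functionals on $\Z_\pi$, with the topology of pointwise convergence. Restriction to $\Z_e$ is a homeomorphism from the clopen set $\{y\in Y:y(e)=1\}$ onto $Y_e$. These sets form an upward directed cover of $Y$. Hence evaluation identifies $\Z_\pi$ with $\Cc(Y)$.

Take $y\in Y$. If $g$ carries an element $a$ with $y(a)\ne0$, then $y(\pi(g))=1$. So $y\circ\pi$ is a non-zero positive multiplicative functional on $\Cc(X)$, and it is the evaluation at a point $\tau(y)$. Since $f\circ\tau=\pi(f)\in\Cc(Y)$ for all $f\in\Cc(X)$, the map $\tau$ is continuous and proper.
\end{proof}

We identify $\Z_\pi$ with $\Cc(Y)$. Given an additive map $\nu\colon\Borc\to\A^+$ and $f\in\Cc(X)^+$, a \emph{lower sum} for $f$ is an element $\sum_{i=1}^nr_i\nu(\Delta_i)$ with $r_i\ge0$, $\Delta_i\in\Borc$, and $\sum_{i=1}^nr_i\chi_{\Delta_i}\le f$. We say that $\nu$ \emph{represents} $\pi$ when each such $\pi(f)$ is the supremum in $\A$ of the lower sums for $f$. For the restriction of a measure, this is equivalent to \eqref{eq:rep}.

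\begin{proposition}\label{prop:nu}
Suppose that every $\Id_e$ is complete, or that $X$ is second countable. For $\Delta\in\Borc$, there is a unique $\nu(\Delta)\in\Cc(Y)$ that agrees with $\chi_\Delta\circ\tau$ outside a meagre set. The map $\nu\colon\Borc\to\Id$ is additive and represents $\pi$. With suprema taken in $\Z_\pi$, we have
\begin{equation}\label{eq:inZ}
\nu\Big(\bigcup_n\Delta_n\Big)=\bigvee_N\sum_{n\le N}\nu(\Delta_n),\qquad \nu(V)=\bigvee_{K\subseteq V}\nu(K)
\end{equation}
for disjoint Borel sets $\Delta_n$ with union in $\Borc$, and for open $V\in\Borc$.
\end{proposition}

\begin{proof}
The complement of a meagre subset of $Y$ is dense. This gives uniqueness, and it shows that an inequality between continuous functions need only be checked outside a meagre set.

Fix a relatively compact $U$, and choose $e$ with $\tau^{-1}(U)\subseteq Y_e$. Since countable unions of clopen subsets of $Y_e$ have open closures, the subsets of $Y_e$ that differ from a clopen set by a meagre set form a $\sigma$-algebra. Under either hypothesis, $\tau^{-1}(V)$ has an open closure for every open $V\subseteq U$; in the second case this is because it is an open $F_\sigma$-set. Hence the $\sigma$-algebra contains $\tau^{-1}(\Delta)$ for all Borel sets $\Delta\subseteq U$. This proves that $\nu(\Delta)$ exists and is idempotent.

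Additivity and the first formula in \eqref{eq:inZ} hold because the corresponding identities hold pointwise outside a meagre set. For the second formula, note that each point of $\tau^{-1}(V)$ lies in a compact open set $D\subseteq\tau^{-1}(V)$, and that $\chi_D\le\nu(\tau(D))$. So an upper bound of the $\nu(K)$ in $\Cc(Y)$ dominates $\chi_V\circ\tau$, and then also $\nu(V)$.

Take $f\in\Cc(X)^+$, and set $K=\supp f$. Every lower sum for $f$ is below $f\circ\tau=\pi(f)$. For $\varepsilon>0$, an elementary function $\varphi$ with $\varphi\le f\le\varphi+\varepsilon\chi_K$ yields a lower sum $a$ with $\pi(f)\le a+\varepsilon\nu(K)$. As $\A$ is Archimedean, $\nu$ represents $\pi$.
\end{proof}

\section{Spectral theorems for positive algebra homomorphisms}\label{sec:main}

\noindent Our first theorem imposes no condition on the multiplication, on the functionals on $\A$, or on $\pi$.

\begin{theorem}[The spectral theorem up to nilpotents]\label{thm:nil}
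Suppose that $\A$ is monotone complete, or that $X$ is second countable. There is a unique additive map $\nu\colon\Borc\to\Id$ that represents $\pi$ and for which the positive elements
\begin{equation}\label{eq:defects}
\nu\Big(\bigcup_n\Delta_n\Big)-\bigvee_N\sum_{n\le N}\nu(\Delta_n)\qquad\text{and}\qquad\nu(V)-\bigvee_{K\subseteq V}\nu(K)
\end{equation}
are nilpotent. Here the $\Delta_n$ are disjoint Borel sets with union in $\Borc$, $V\in\Borc$ is open, and the suprema are taken in $\A$. All elements in \eqref{eq:defects} have cube zero.
\end{theorem}

\begin{proof}
The suprema exist: when $X$ is second countable, the compact subsets of $V$ have a cofinal sequence. When $\A$ is monotone complete, every $\Id_e$ is complete by Proposition~\ref{prop:corner}. So Proposition~\ref{prop:nu} applies in both cases. By Lemma~\ref{lem:nil}, the elements in \eqref{eq:defects} have cube zero for the map $\nu$ that it provides.

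Let $\nu'$ be another map as in the statement. Take $\Delta\in\Borc$ and $\overline\Delta\prec g$, and set $p=\nu'(\Delta)$. Comparison with lower sums shows that $p\le\pi(g)\le\nu'(\supp g)$. Hence
\[
p=p^2\le\pi(g)p\le\nu'(\supp g)\,p=p.
\]
Similarly, $p\pi(g)=p$. So $g$ carries $p$, and $\nu'$ takes its values in $\Z_\pi$. For $e\in\Id\cap\Z_\pi$, the algebra $\Z_e$ is a band in $\Z_\pi$. Therefore Lemma~\ref{lem:nil} shows that $\nu'$ satisfies \eqref{eq:inZ}.

If $K\prec f\prec V$, then $\nu'(K)\le\pi(f)\le\nu'(\supp f)$, and the same is true for $\nu$. So $\nu'(V)$ and $\nu(V)$ are both the supremum of $\{\pi(f):f\prec V\}$ in $\Z_\pi$. By Dynkin's lemma, $\nu'=\nu$ on the Borel subsets of every relatively compact open set.
\end{proof}

We now come to the main result.

\begin{theorem}[Quasi-regular spectral measures]\label{thm:main}
For a $\sigma$-monotone complete partially ordered algebra $\A$, the following are equivalent:
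\begin{enumerate}
\item $\A$ is orthocomplete;
\item for every locally compact Hausdorff space $X$, every positive algebra homomorphism $\pi\colon\Cc(X)\to\A$ is represented by a quasi-regular spectral measure $\mu$;
\item this is so for bounded $\pi$ when $X$ is a discrete space or the one-point compactification of a discrete space.
\end{enumerate}
In that case, $\mu$ is unique, it satisfies \eqref{eq:formulas}, and it is finite if and only if $\pi$ is bounded. If $\pi$ is the restriction of a positive operator on $\C_0(X)$, then \eqref{eq:rep} holds for $f\in\C_0(X)$.
\end{theorem}

\begin{proof}
We prove that (1) implies (2). By Lemma~\ref{lem:nets}(2), Proposition~\ref{prop:nu} applies, and the suprema in \eqref{eq:inZ} are suprema in $\A$. Set
\begin{equation}\label{eq:mu}
\mu(\Delta)=\bigvee_K\nu(\Delta\cap K)
\end{equation}
for $\Delta\in\Bor$. By Lemma~\ref{lem:nets}(1), this supremum exists and is in $\Id\cup\{\infty\}$. The map $\mu$ extends $\nu$. For disjoint $\Delta_n$, we have
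\[
\mu\Big(\bigcup_n\Delta_n\Big)=\bigvee_K\bigvee_N\sum_{n\le N}\nu(\Delta_n\cap K)=\bigvee_N\sum_{n\le N}\mu(\Delta_n).
\]
So $\mu$ is a measure that represents $\pi$. It is spectral because its finite values are idempotent. Every set $V\cap K$ is contained in a relatively compact open subset of $V$, so that $\mu$ is inner regular at $V$ by \eqref{eq:inZ}. By \eqref{eq:mu}, it is quasi-regular.

Clearly, (2) implies (3). Assume (3), and let $\{p_i\}_{i\in I}$ be an orthogonal family in $\Id$ with bounded finite sums. We may suppose that $I$ is infinite. Give $I$ the discrete topology, and set $\pi(f)=\sum_if(i)p_i$ for $f\in\Cc(I)$. This is a bounded positive algebra homomorphism. Its measure satisfies $\mu(\{i\})=p_i$, so that $\sum_ip_i=\mu(I)\in\Id$ by inner regularity. This is (O1).

Suppose that $p_i\preceq e$ for all $i$, and let $X=I\cup\{\infty\}$. For $f\in\C(X)$ that is constant outside a finite set $F\subseteq I$, put
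\[
\pi(f)=\sum_{i\in F}f(i)p_i+f(\infty)\Big(e-\sum_{i\in F}p_i\Big).
\]
This defines a positive unital homomorphism into $\Z_e=\C(Y_e)$, which extends to $\C(X)$ by continuity. Its measure satisfies $\mu(X)=e$ and $\mu(I)=\sum_ip_i$. Hence $e-\sum_ip_i=\mu(\{\infty\})\in\Id$. This is (O2).

Lemma~\ref{lem:unique} gives the further statements, except the last one. For that, take $f\in\C_0(X)^+$, and set $f_n=(f-n^{-2})^+\in\Cc(X)$. Since $0\le f-f_n\le\sqrt f/n$, we have $\pi(f_n)\uparrow\pi(f)$. Now apply the monotone convergence theorem.
\end{proof}

The link between regularity and weak distributivity is due to Wright \cite{W73}. Combined with Theorem~\ref{thm:main}, his idea identifies the algebras for which the existence statement of \cite[Theorem~6.4]{JJ} holds as it stands.

\begin{corollary}[Regular spectral measures]\label{cor:regular}
Every bounded $\pi$, for every $X$, is represented by a regular spectral measure if and only if $\A$ is orthocomplete and every $\Id_e$ is weakly $(\sigma,\infty)$-distributive. In that case, the measure in Theorem~\ref{thm:main} is inner regular at all Borel sets, also for unbounded $\pi$. Every normal orthocomplete algebra satisfies these conditions.
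\end{corollary}

\begin{proof}
Assume the conditions. Take $\Delta\in\Borc$, and write $\nu(\Delta)=\chi_C$. The set $C\setminus\tau^{-1}(\Delta)$ is meagre, and hence nowhere dense. So the compact open sets $D\subseteq C\cap\tau^{-1}(\Delta)$ have a dense union in $C$. Since $\chi_D\le\nu(\tau(D))$, Lemma~\ref{lem:nets}(2) shows that $\mu$ is inner regular at $\Delta$. By \eqref{eq:mu}, it is inner regular at all Borel sets. For finite $\mu$, regularity follows by taking complements.

Conversely, assume that regular spectral measures exist. Then $\A$ is orthocomplete by Lemma~\ref{lem:unique} and Theorem~\ref{thm:main}. Let $\mu$ represent the inclusion of $\C(Y_e)$ in $\A$. By \eqref{eq:formulas} and Lemma~\ref{lem:nets}(2), $\mu(V)=\chi_{\overline V}$. Hence $\mu$ vanishes on closed nowhere dense sets, and then on every meagre $F_\sigma$-set $M$. The interior $C$ of $\overline M$ is clopen, and $\chi_C\le\mu(V)$ for all $V\supseteq M$. So $C=\emptyset$ by regularity.

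If $\A$ is normal and orthocomplete, then Lemma~\ref{lem:nets}(2) shows that the positive order continuous functionals on $\C(Y_e)$ separate its points. Thus $Y_e$ is hyperstonean, and its meagre subsets are nowhere dense by \cite{D}.
\end{proof}

When no regularity is asked for, countable families suffice.

\begin{theorem}[Arbitrary spectral measures]\label{thm:sigma}\quad
\begin{enumerate}
\item Every $\pi$, for every second countable $X$, is represented by a spectral measure if and only if $\A$ is $\sigma$-orthocomplete. It suffices to test $X=\NN$ and $X=\NN\cup\{\infty\}$.
\item Every $\pi$, for every $X$, is represented by a spectral measure if and only if $\A$ is $\sigma$-orthocomplete and every $\Id_e$ is complete.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove the sufficiency in both parts. Let $\nu$ be as in Proposition~\ref{prop:nu}. The first element in \eqref{eq:defects} is nilpotent by Lemma~\ref{lem:nil} and idempotent by (O2), so it is zero. Hence $\nu$ is $\sigma$-additive in $\A$. Set $\mu(\Delta)=\bigvee_N\sum_{n\le N}\nu(\Delta_n)$ when $\Delta$ is a disjoint union of a sequence $\{\Delta_n\}$ in $\Borc$, and set $\mu(\Delta)=\infty$ otherwise. Common refinements show that $\mu$ is well defined. A countable union of Borel sets is of the first kind if and only if all its terms are, so that $\mu$ is a measure. It represents $\pi$, and its finite values are idempotent by (O1).

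The necessity of $\sigma$-orthocompleteness follows from the two homomorphisms in the proof of Theorem~\ref{thm:main} for $I=\NN$, with $\sigma$-additivity in place of inner regularity. Finally, let a spectral measure $\mu$ represent the inclusion of $\C(Y_e)$ in $\A$. It takes its values in $\Id_e$, and $\mu(C)=\chi_C$ for clopen $C$. If $U$ is the union of a family of clopen sets, then $\mu(U)$ is the supremum of that family in $\Id_e$. So $\Id_e$ is complete.
\end{proof}

There is also an exact criterion for an individual homomorphism.

\begin{proposition}\label{prop:single}
Let $\A$ be monotone complete, let $\pi$ be bounded, and set $s=\bigvee\{\pi(f):f\prec X\}$. The following are equivalent:
\begin{enumerate}
\item $\pi$ is represented by a quasi-regular spectral measure;
\item $s$ is idempotent, and all elements in \eqref{eq:defects} are zero.
\end{enumerate}
When $\A$ is normal, they are also equivalent to:
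\begin{enumerate}[resume]
\item $s$ is idempotent, and so is $\bigwedge\{\pi(f):K\prec f\}$ for every $K$.
\end{enumerate}
In particular, \textup{(1)} holds when $X$ is compact and $\A$ has no non-zero positive element with square zero.
\end{proposition}

\begin{proof}
Part~(1) implies (2) and (3) by Lemma~\ref{lem:unique} and the uniqueness in Theorem~\ref{thm:nil}. Under (2), formula \eqref{eq:mu} defines a finite quasi-regular representing measure $\mu$, as in the proof of Theorem~\ref{thm:main}. When $\A$ is normal, \cite[Theorem~5.4 and Proposition~3.6]{JJb} supply a finite regular representing measure $\mu$ that is inner regular at all Borel sets; under (3), every $\mu(K)$ is idempotent.

In both cases, $\mu(X)=s$, and every $\mu(\Delta)$ is a supremum of positive idempotents. The latter implies that $\mu(\Delta)^2\ge\mu(\Delta)$. With $p=\mu(\Delta)$ and $q=\mu(X\setminus\Delta)$, we get $s=s^2\ge p^2+q^2\ge p+q=s$. Hence $p^2=p$, and $\mu$ is spectral.

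For the last statement, note that $s=\pi(1)$. Also, if $d\ge0$ and $d^3=0$, then $(d^2)^2=0$, so that $d^2=0$, and then $d=0$.
\end{proof}

The two obstructions in part~(2) both occur. In the examples below, $\phi\colon\ell^\infty\to\RR$ is the limit along a free ultrafilter, and the orderings are coordinatewise. As vector lattices, the three algebras are isomorphic to $\ell^\infty$. So they are Dedekind complete and normal, and they have the countable sup property.

\begin{example}[The exponent 3 is optimal]
Supply $\A=\ell^\infty\oplus\RR^3$ with the associative product
\[
(x,a,b,c)(x',a',b',c')=(xx',\,\phi(x)a',\,b\,\phi(x'),\,ba').
\]
For $X=\NN\cup\{\infty\}$, set $\pi(f)=(f|_\NN,f(\infty),f(\infty),f(\infty))$. This is a positive algebra homomorphism. The element
\[
d=\pi(1)-\sum_{n=1}^\infty\pi(\chi_{\{n\}})=(0,1,1,1)
\]
satisfies $d^2=(0,0,0,1)$ and $d^3=0$. Every representing measure has $\mu(\{\infty\})=d$, so none is spectral. By Lemma~\ref{lem:nil} and \eqref{eq:inZ}, $\nu(\NN)=\pi(1)$. Hence $d$ is one of the elements in \eqref{eq:defects}.
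\end{example}

\begin{example}[An obstruction at infinity]
Supply $\A=\ell^\infty\oplus\RR$ with the product
\[
(x,a)(y,b)=\big(xy,\,2(\phi(x)+a)(\phi(y)+b)-\phi(x)\phi(y)\big).
\]
Products of positive elements are positive. The map $(x,a)\mapsto(x,2\phi(x)+2a)$ is an algebra isomorphism onto $\ell^\infty\times\RR$, so that $\A$ is commutative and has no non-zero nilpotents. Define $\pi(f)=(f,0)$ on $\Cc(\NN)$. Then $s=(1,0)$ and $s^2=(1,1)$. An element $(x,a)\ge s$ has $2\phi(x)+2a\ge2$, so it is not idempotent. Hence $\nu$ has no additive extension $\Bor\to\Id$.
\end{example}

\begin{example}[Orthocompleteness without continuity]\label{ex:disc}
Let $R$ be the projection on $\RR^2$ that replaces both coordinates by their average. Supply $\A=\ell^\infty\oplus\RR^2$ with the associative product
\[
(x,v)(y,w)=(xy,\,\phi(x)w+\phi(y)Rv).
\]
The positive idempotents are the elements $(\chi_\Delta,0)$ for $\Delta\subseteq\NN$, so that $\A$ is orthocomplete. Its multiplication is not monotone continuous, since $(\chi_{\{1,\dots,n\}},0)(0,w)=0$ for all $n$, whereas $(1,0)(0,w)=(0,w)$.
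\end{example}

\section{The functional calculus}\label{sec:calculus}

\noindent The first result is \cite[Theorem~4.4(1)--(5)]{JJ} in its algebraic and lattice aspects, with the continuity hypothesis removed. Relatively uniform approximation takes its place.

\begin{theorem}\label{thm:calculus}
Let $\mu$ be a finite $\A$-valued spectral measure on a measurable space, with total mass $e$. Then $\Lone$ is an algebra, and $I_\mu$ is an algebra homomorphism into $e\A e$. For $f\in\Lone$, the element $I_\mu(|f|)$ is the modulus of $I_\mu(f)$ in each of $e\A$, $\A e$, and $e\A e$. Hence $I_\mu$ is an isomorphism of vector lattice algebras from $\mathrm L^1(\mu)$ onto its image.
\end{theorem}

\begin{proof}
The integral is multiplicative on elementary functions. Take integrable $f,g\ge0$. Approximation from below gives $I_\mu(fg)\le I_\mu(f)I_\mu(g)$, so that $fg$ is integrable. In particular, $u=I_\mu(1+f^2)$ and $v=I_\mu(1+g^2)$ are finite. The elementary functions $\varphi_n=\min(\lfloor nf\rfloor/n,n)$ satisfy
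\begin{equation}\label{eq:ru}
0\le f-\varphi_n\le(1+f^2)/n.
\end{equation}
With similar functions $\psi_n$ for $g$, we obtain
\begin{align*}
I_\mu(f)I_\mu(g)&\le\big(I_\mu(\varphi_n)+u/n\big)\big(I_\mu(\psi_n)+v/n\big)\\
&\le I_\mu(fg)+\big(uI_\mu(g)+I_\mu(f)v+uv\big)/n.
\end{align*}
Hence $I_\mu$ is multiplicative. As $e=I_\mu(1)$, its image is in $e\A e$.

Take $f\in\Lone$, and set $p=\mu(\{f\ge0\})$. If $a\in e\A$ and $a\ge\pm I_\mu(f)$, then
\[
a=pa+(e-p)a\ge pI_\mu(f)-(e-p)I_\mu(f)=I_\mu(|f|).
\]
The case $\A e$ is symmetric, and the case $e\A e$ follows. If $I_\mu(f)=0$, then $I_\mu(|f|)=0$, so that $f=0$ almost everywhere.
\end{proof}

\begin{example}\label{ex:infinite}
The finiteness of $\mu$ is needed. Let $F$ consist of the sequences $x$ for which $\{nx_n\}$ is bounded, and set $\psi(x)=\phi(\{nx_n\})$. With the coordinatewise ordering and the product $(x,a)(y,b)=(xy,\psi(x)\psi(y))$, the space $F\oplus\RR$ is a Dedekind complete partially ordered algebra. Its idempotents are the $(\chi_\Delta,0)$ with $\Delta$ finite, and it is orthocomplete. For $\pi(f)=(f,0)$ on $\Cc(\NN)$ and $g(n)=1/n$, we have $I_\mu(g)^2=(g^2,1)$, whereas $I_\mu(g^2)=(g^2,0)$.
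\end{example}

\begin{theorem}[Commutants]\label{thm:commutant}
Let $\A$ be orthocomplete, let $\pi$ be bounded, let $\mu$ be as in Theorem~\ref{thm:main}, and set $e=\mu(X)$. For $a\in\A^+-\A^+$, the following are equivalent:
\begin{enumerate}
\item $a$ commutes with $e$ and with $\pi(f)$ for all $f\in\Cc(X)$;
\item $a$ commutes with $\mu(\Delta)$ for all $\Delta\in\Bor$;
\item $a$ commutes with $I_\mu(f)$ for all $f\in\Lone$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $a=a_1-a_2$ with $a_1,a_2\ge0$. Assume (1). For $p\in\Id_e$, put $p'=e-p$. Since $a$ commutes with $e$, it commutes with $p$ as soon as $pap'=p'ap=0$.

We claim that these equalities hold if $p_\lambda\uparrow p$ in $\Id_e$ and $p_\lambda ap'=p'ap_\lambda=0$ for all $\lambda$. Indeed, Lemma~\ref{lem:auto} applies to $b_j=pa_jp'$. Since $p_\lambda b_1=p_\lambda b_2$ for all $\lambda$, it gives $b_1=b_2$, so that $pap'=0$. The other equality is symmetric.

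Let $p=\mu(V)$. For $K\prec f\prec V$, Theorem~\ref{thm:calculus} gives
\[
\mu(K)ap'=\mu(K)\pi(f)ap'=\mu(K)a\pi(f)p'=0,
\]
and likewise $p'a\mu(K)=0$. By the claim, $a$ commutes with $\mu(V)$. The Borel sets whose measure commutes with $a$ form an algebra. By the claim again, this algebra is closed under increasing countable unions. So (2) holds.

Assume (2), and take an integrable $f\ge0$. With $\varphi_n$ as in \eqref{eq:ru} and $u=I_\mu(1+f^2)$, the commutator of $a$ with $I_\mu(f)$ equals its commutator with $I_\mu(f-\varphi_n)$. It therefore lies between $\pm\big((a_1+a_2)u+u(a_1+a_2)\big)/n$ for all $n$, and is zero. So (3) holds. Clearly, (3) implies (1).
\end{proof}

The condition on $e$ in part~(1) is redundant when $X$ is compact or the multiplication is monotone continuous. It is not redundant in general. In Example~\ref{ex:disc}, with $\pi(f)=(f,0)$ on $\Cc(\NN)$ and $Rv\ne v$, the element $(0,v)$ commutes with all $\pi(f)$ but not with $e$.

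\section{Ups and downs}\label{sec:updown}

\noindent In this section, $\A$ is orthocomplete, $\pi$ is bounded, $\mu$ is as in Theorem~\ref{thm:main}, and $e=\mu(X)$. For $T\subseteq\A$, let $T^\Uparrow$ and $T^\Downarrow$ consist of the extrema in $\A$ of increasing and decreasing nets in $T$, respectively. Let $T^\uparrow$ consist of the suprema of increasing sequences. If $T$ is a wedge, then so are these sets.

Set $S=\pi(\Cc(X)^+)$. Its \emph{monotone closure} $\Sm$ is the smallest set $T\supseteq S$ with $T^\Uparrow=T^\Downarrow=T$. Let $\BA$ be the smallest subalgebra of $\Id_e$ that contains $\mu(\Bor)$ and is closed under arbitrary suprema, and let $\W$ be its closed linear span in $\Z_e=\C(Y_e)$. An element $w$ of $\Z_e$ is in $\W$ if and only if the closure of $\{w>t\}$ is in $\BA$ for all $t\in\RR$. Hence $\W$ is a vector lattice subalgebra of $\Z_e$ that is closed under bounded suprema and infima, and $\BA$ is its set of idempotents. It contains $S$.

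\begin{lemma}\label{lem:trunc}
The set $(\W^+)^\Uparrow$ equals $(\W^+)^\uparrow$, and it is closed under $\Uparrow$ and $\Downarrow$.
\end{lemma}

\begin{proof}
Let $w_\lambda\uparrow a$ in $\A$, with $w_\lambda\in\W^+$. For $N\ge1$, set $a_N=\bigvee_\lambda(w_\lambda\wedge Ne)$, computed in $\Z_e$. Then $a_N\in\W^+$, and by Lemma~\ref{lem:nets} this is also the supremum in $\A$. Since $w_\lambda\le w_\lambda\wedge Ne+w_\lambda^2/N$ and $w_\lambda^2\le a^2$, we have
\begin{equation}\label{eq:trunc}
a_N\le a\le a_N+a^2/N.
\end{equation}
Hence $a_N\uparrow a$, which proves the first statement.

We claim that $a_N$ is the largest $z\in\Z_e$ with $z\le a$ and $z\le Ne$. If such a $z$ is not below $a_N$, then $pa_N+\varepsilon p\le pz\le Np$ for some $\varepsilon>0$ and some non-zero $p\in\Id_e$. Then $w_\lambda\wedge Ne<N$ on the support of $p$, so that $pw_\lambda\le pa_N$ for all $\lambda$. Hence $pa_M\le pa_N$ for all $M$. By \eqref{eq:trunc}, $pz\le pa\le pa_N+pa^2/M$ for all $M$. So $pz\le pa_N$, a contradiction. The claim shows that $a_N$ depends only on $a$, and that it increases with $a$.

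Now let $\{a^\alpha\}$ be a monotone net in $(\W^+)^\Uparrow$ with extremum $b$. After passing to a tail, it has an upper bound $c$. For each $N$, the net $\{a^\alpha_N\}$ is monotone, and it has an extremum $b_N\in\W^+$. Taking extrema in $a^\alpha_N\le a^\alpha\le a^\alpha_N+c^2/N$ gives $b_N\le b\le b_N+c^2/N$. Hence $b_N\uparrow b$.
\end{proof}

A Boolean algebra is \emph{ccc} when its disjoint families of non-zero elements are countable. If $\A$ has the countable sup property, then $\BA$ is ccc. The three steps in part~(3) below, and the use of ccc elements in its proof, are modelled on Pedersen's up-down-up theorem for operator algebras \cite{P72}.

\begin{theorem}[Ups and downs]\label{thm:updown}\quad
\begin{enumerate}
\item $\Sm=(\W^+)^\uparrow$.
\item $\Sm=I_\mu(\Lone^+)$ if and only if $\mu(\Bor)=\BA$. This is the case when $\BA$ is ccc.
\item If $\A$ is normal, then $\Sm=S^{\Uparrow\Downarrow\Uparrow}$.
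\end{enumerate}
\end{theorem}

\begin{proof}
We prove part~(1). Lemma~\ref{lem:trunc} shows that $\Sm\subseteq(\W^+)^\uparrow$. The usual monotone class argument shows that $\Sm$ is a wedge. By \eqref{eq:formulas}, it contains every $\mu(K)$. For closed $F$, we have $\mu(V\cap F)=\bigvee_{K\subseteq V}\mu(K\cap F)\in\Sm$. Finite disjoint unions of such sets $V\cap F$ form the algebra that is generated by the open sets, so that $\Sm$ contains the image of this algebra. By the monotone class argument in $\Id_e$, it contains $\BA$. Hence it contains $\W^+$ and $(\W^+)^\uparrow$.

We turn to part~(2). By the definition of the integral, $I_\mu(\Lone^+)\subseteq(\W^+)^\uparrow$. By Theorem~\ref{thm:calculus} and the monotone convergence theorem, $I_\mu(\Lone^+)$ is a wedge that is closed under $\uparrow$. If $\mu(\Bor)=\BA$, it therefore contains $\W^+$ and $(\W^+)^\uparrow$. Conversely, if $p\in\BA$ and $p=I_\mu(f)$, then $f^2=f$ almost everywhere, so that $p\in\mu(\Bor)$. If $\BA$ is ccc, then every supremum in $\BA$ is the supremum of a countable subfamily. Hence $\mu(\Bor)$ is closed under all suprema, and it equals $\BA$.

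For part~(3), let $\BA_0$ be the ideal of those $r\in\BA$ for which $r\BA$ is ccc. Take a non-zero $q\in\BA$, and a positive order continuous functional $x'$ on $\A$ with $x'(q)>0$. Subtract from $q$ the supremum of the elements of $q\BA$ on which $x'$ vanishes. This leaves a non-zero $r\le q$ such that $x'$ is strictly positive on $r\BA$, so that $r\in\BA_0$. Hence $\BA_0\uparrow e$.

For $r\in\BA_0$, the argument for part~(2) shows that $r\mu(\Bor)$ is closed under arbitrary suprema. So $\{q\in\BA:rq\in r\mu(\Bor)\}$ is a subalgebra that contains $\mu(\Bor)$ and is closed under arbitrary suprema. It therefore equals $\BA$.

Fix $p\in\BA_0$. For every $r\in\BA_0$ with $r\ge p$, there is now a $\Delta\in\Bor$ with $r\mu(\Delta)=p$. Then $p\le\mu(\Delta)\le p+(e-r)$. Since $\mu$ is regular by Corollary~\ref{cor:regular}, it follows that $p$ is the infimum of the downward directed set $\{\mu(V):\mu(V)\ge p\}$. By \eqref{eq:formulas}, $p\in S^{\Uparrow\Downarrow}$.

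Thus the wedge $T$ that is generated by $\BA_0$ is contained in $S^{\Uparrow\Downarrow}$. It is closed under finite suprema in $\Z_e$, and each $w\in\W^+$ is the supremum of the elements of $T$ below it. If $w_n\uparrow a$ with $w_n\in\W^+$, then $\{t\in T:t\le w_n\text{ for some }n\}$ is upward directed and has supremum $a$. Hence $\Sm\subseteq T^\Uparrow\subseteq S^{\Uparrow\Downarrow\Uparrow}\subseteq\Sm$.
\end{proof}

\begin{remark}\quad
\begin{enumerate}
\item Two steps do not suffice in part~(3). Let $\A=\ell^\infty([0,1])\times\mathrm L^\infty([0,1])$, and set $\pi(f)=(f,f)$. The measures of the finite sets increase to $(1,0)$, so that $a=(\chi_{[0,1/2]},\chi_{(1/2,1]})$ is in $\BA$. By Dini's theorem, an element of $S^\Uparrow$ above $a$ has second coordinate at least 1 on $[0,1/2]$, and an element of $S^\Downarrow$ below $a$ has second coordinate 0 on $(1/2,1]$. So $a$ is in neither $S^{\Uparrow\Downarrow}$ nor $S^{\Downarrow\Uparrow}$.
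\item Without normality, no fixed ordinal number of steps suffices. There are countably generated complete Boolean algebras of arbitrarily large cardinality \cite{S}. The generators of such an algebra, with Stone space $Y$, define a homomorphism $\pi\colon\C(\{0,1\}^\NN)\to\C(Y)$ for which $\BA$ is the whole algebra. On the other hand, $|S|\le2^{\aleph_0}$, and one up or down of a set $T$ has at most $2^{|T|}$ elements.
\item If $\A$ has the countable sup property and $\mu$ is regular, then \cite[Theorems~5.9 and~5.11]{JJ} apply with $\Z_e$ as codomain. So the sequential two-step descriptions in \cite{JJ} of the image of the bounded Borel functions remain valid, with ups and downs taken in $\Z_e$.
\end{enumerate}
\end{remark}

\section{Positive representations on Banach lattices}\label{sec:BL}

\noindent For a Dedekind complete vector lattice $E$, let $\Lr(E)$ and $\Loc(E)$ denote the regular and the order continuous operators on $E$. Suprema of increasing nets in these algebras are computed pointwise on $E^+$. Hence $\Loc(E)$ is monotone complete and has a monotone continuous multiplication, so that Theorem~\ref{thm:main} applies to every $\pi\colon\Cc(X)\to\Loc(E)$. The normality of $E$ and the Levi property in \cite[Theorem~7.1]{JJ} are therefore not needed to obtain a quasi-regular, possibly infinite, spectral measure. For $\Lr(E)$, the answer is different.

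\begin{theorem}\label{thm:BL}
For a Dedekind complete Banach lattice $E$, the following are equivalent:
\begin{enumerate}
\item the norm on $E$ is order continuous;
\item for every $X$, every positive algebra homomorphism $\pi\colon\Cc(X)\to\Lr(E)$ is represented by a spectral measure;
\item this is so for $X=\NN\cup\{\infty\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $\Lr(E)=\Loc(E)$, so that (2) holds. Clearly, (2) implies (3).

Suppose that (1) fails. By \cite[Theorem~4.14]{AB}, there is a disjoint sequence $u_0,u_1,\dots$ in an order interval $[0,u]$ with $\|u_n\|\ge1$. Let $P_n$ be the projection onto the band that is generated by $u_n$, and let $P$ be the band projection $\sum_{n\ge1}P_n$. Choose positive functionals $x_n'$ of norm at most 1 with $x_n'(u_n)\ge1$ and $x_n'\circ P_n=x_n'$. Let $x'$ be their weak$^*$ limit along a free ultrafilter. Then $x'(u)\ge1$, $x'\circ P=x'$, and $x'\circ P_n=0$ for all $n$.

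Set $b=x'(\,\cdot\,)u_0$. Then $b>0$, $bP=b$, and $Pb=0$, so that $b^2=0$. Also, $bP_n=P_nb=0$ for $n\ge1$. Hence $e=P+b$ is a positive idempotent with $P_n\preceq e$ for $n\ge1$, and $e-\sum_{n\ge1}P_n=b$ is not idempotent. The proof of Theorem~\ref{thm:main} gives a homomorphism on $\C(\NN\cup\{\infty\})$ for which every representing measure has $\mu(\{\infty\})=b$. So (3) fails.
\end{proof}

The spectral measures in \cite{JR} take their values in the positive projections, are finite, and are $\sigma$-additive in the strong operator topology. It is proved there that every positive representation of $\C_0(X)$ on a KB-space is generated by a regular measure of this kind, and it is asked in the introduction of \cite{JR} whether this property characterises KB-spaces. It does.

\begin{theorem}
If a Banach lattice $E$ is not a KB-space, then there is a positive representation of $\C_0(\NN)$ on $E$ that is not generated by a spectral measure in the sense of \cite{JR}.
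\end{theorem}

\begin{proof}
By \cite[Theorems~4.60 and~4.61]{AB}, $E$ contains a disjoint positive sequence $u_0,u_1,\dots$ that is equivalent to the unit vector basis of $c_0$. The coordinate functionals on the closed sublattice that it spans extend to a bounded sequence of positive functionals $x_0',x_1',\dots$ on $E$. For $f\in\C_0(\NN)$ and $x\in E$, set
\[
\pi(f)x=\sum_{n=1}^\infty f(n)\big(x_n'(x)+x_0'(x)\big)u_n.
\]
The series converges in norm, and $\pi$ is a positive representation. A generating measure would satisfy $\mu(\{n\})u_0=\pi(\chi_{\{n\}})u_0=u_n$ for $n\ge1$. Its strong $\sigma$-additivity would then make $\sum_nu_n$ norm convergent, which it is not.
\end{proof}

\section{JBW-algebras}\label{sec:JBW}

\noindent Let $a$ be an element of a JBW-algebra, and let $W(a,1)$ be the JBW-subalgebra that is generated by $a$ and $1$. It is isomorphic to the self-adjoint part of a commutative von Neumann algebra. The continuous functional calculus $\pi\colon\C(\sigma(a))\to W(a,1)$ has a spectral measure $\mu_a$, and $I_{\mu_a}$ on the bounded Borel functions is the Borel functional calculus. Its surjectivity is left open in \cite[Remark~8.2]{JJ}. Call $W(a,1)$ \emph{$\sigma$-finite} when its Boolean algebra of projections is ccc. Part~(1) below is the analogue of \cite[Theorem~7.9]{JJ}.

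\begin{theorem}\quad
\begin{enumerate}
\item If $W(a,1)$ is $\sigma$-finite, then the Borel functional calculus is onto $W(a,1)$.
\item The Borel functional calculus is not always onto $W(a,1)$.
\item The converse of part~\textup{(1)} is independent of $\mathrm{ZFC}$. It holds if $2^{\aleph_0}<2^{\aleph_1}$, and it fails under Martin's axiom with $2^{\aleph_0}>\aleph_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algebra $\W$ from Section~\ref{sec:updown} is norm closed and closed under bounded monotone limits. By Kadison's theorem \cite[Theorem~2.4.4]{P79}, it is therefore $\sigma$-weakly closed. Since it contains $a$ and $1$, it equals $W(a,1)$, and $\BA$ consists of all projections. Here integrable functions are essentially bounded, because $n\mu_a(\{|f|\ge n\})\le I_{\mu_a}(|f|)$. By Theorem~\ref{thm:updown}, the calculus is surjective if and only if every projection is a value of $\mu_a$, and part~(1) holds.

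If $W(a,1)$ is not $\sigma$-finite, then it has at least $2^{\aleph_1}$ projections, whereas $\sigma(a)$ has at most $2^{\aleph_0}$ Borel sets. This proves the converse of part~(1) when $2^{\aleph_0}<2^{\aleph_1}$.

For $T\subseteq[0,1]$, let $a$ be the identity function in $\ell^\infty(T)$. Then $\mu_a(\Delta)=\chi_{\Delta\cap T}$ and $W(a,1)=\ell^\infty(T)$. So the calculus is surjective if and only if every subset of $T$ is relatively Borel. This fails for $T=[0,1]$, which proves part~(2). Under Martin's axiom with $2^{\aleph_0}>\aleph_1$, every subset of a set $T$ of cardinality $\aleph_1$ is a relative $G_\delta$-set \cite{MS}. The calculus is then surjective, although $\ell^\infty(T)$ is not $\sigma$-finite.
\end{proof}

\end{document}
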